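# Tight closure lies in axes closure: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner and Steinbuch proved that tight closure in normal rings is contained in axes closure, using the Huneke–Vraciu decomposition of tight closure. We give a short proof directly from the definition, based on additivity of Frobenius and Chevalley's lemma. In a separate final section, the same idea answers one of their questions: in a normal affine $\mathbb C$-algebra, the tight closure of every ideal lies in its continuous closure.

## 1. Introduction

### Definitions

Let $R$ be a Noetherian ring, $I=(f_1,\dots,f_n)$ an ideal, and $f_0\in R$.

In characteristic $p$, the element $f_0$ lies in the *tight closure* $I^*$ if some $c$ outside all minimal primes satisfies $cf_0^q\in(f_1^q,\dots,f_n^q)$ for all large powers $q$ of $p$.

Now let $R$ be of finite type over a field $K$ of characteristic $0$. A *model* consists of a finitely generated subring $A\subseteq K$ and a finitely generated $A$-subalgebra $R_A\subseteq R$ containing all $f_i$, with $R_A\otimes_AK=R$. Here $f_0\in I^*$ means that, for some model, $f_0\in(f_1,\dots,f_n)^*$ in $R_A/\mu R_A$ for all maximal ideals $\mu$ in a dense open subset of $\operatorname{Spec}A$ [HH].

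A *test ring* is a complete one-dimensional seminormal local ring $(S,\mathfrak n,\ell)$. Its normalization is a finite product $V=\prod V_j$ of discrete valuation rings $(V_j,\mathfrak n_j,L_j)$, and seminormality says that
$$\mathfrak n=\prod_j\mathfrak n_j \tag{1}$$
(Traverso; see [EH, Theorem 3.3]). The *axes closure* $I^{\rm ax}$ consists of the elements that land in $IS$ under every homomorphism to a test ring [EH]. Brenner's original definition [Br] uses *rings of axes*, that is, normal curves meeting transversally. Their completed local rings are test rings with all $L_j=\ell$.

For an affine $\mathbb C$-algebra, $f_0$ lies in the *continuous closure* $I^{\rm cont}$ if $f_0=\sum_{i\ge1}g_if_i$ with continuous functions $g_i$ on the complex points.

### Known results

Brenner and Steinbuch [BS, Theorems 2, 3, 5, 6] proved the following.

- **(A)** $I^*\subseteq I^{\rm ax}$ if $R$ is excellent and normal of characteristic $p$, its residue fields at maximal ideals are perfect, and $I$ is primary to a maximal ideal.
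- **(B)** $I^*\subseteq I^{\rm ax}$ for every ideal of a normal domain of finite type over a perfect field $K$ of characteristic $p$. Here axes closure is tested on seminormal curves of finite type over $K$.
- **(C)** $I^*\subseteq I^{\rm ax}$ for every ideal of a normal ring of finite type over a field of characteristic $0$.
- **(D)** $I^*\subseteq I^{\rm cont}$ if $R$ is a normal affine $\mathbb C$-algebra and $I$ is primary to a maximal ideal. For such ideals, $I^{\rm cont}=I^{\rm ax}$ by [EH, Corollary 7.14].

Their proof, the only one I know, uses persistence of tight closure and the decomposition $I^*=I+I^{*\rm sp}$ of Huneke and Vraciu [HV]. That decomposition rests on the existence of test elements, on $*$-independent generators, and on Aberbach's colon estimate [Ab, Proposition 2.4]. Epstein's version for imperfect residue fields [Ep, Theorem 4.5] uses the same tools. In characteristic $0$, [BS] also needs the reduction to test rings of finite type in [EH, Theorem 4.1].

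### What is new

Sections 2 and 3 prove (A)–(D) without any of the tools in the preceding paragraph. Statements (A)–(C) are cases of one theorem.

**Theorem 1.** *Let $R$ be a normal ring that is either excellent of characteristic $p$ or of finite type over a field of characteristic $0$. Let $\varphi:R\to S$ be a homomorphism to a test ring, and let $k$ be the residue field of $R$ at $\varphi^{-1}(\mathfrak n)$. Assume that $k$ is perfect, or that all $L_j/\ell$ are separable. Then $\varphi(I^*)\subseteq IS$ for every ideal $I$.*

The idea is to read a tight closure relation $\sum_i a_{i,q}f_i^q=0$ as an additive polynomial $\sum_i a_{i,q}T_i^q$. These polynomials tend to zero at each point of a fibre of the Rees algebra, and hence on the span of that fibre. At $(1,0,\dots,0)$ they have the constant value $c\ne0$. So that vector is not in the span, and Nakayama's lemma finishes the proof.

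Section 4, which is not needed for (A)–(D), removes the primary hypothesis from (D). This answers the first question of [BS, Remark 11].

**Theorem 2.** *In a normal affine $\mathbb C$-algebra, $I^*\subseteq I^{\rm cont}$ for every ideal $I$.*

### Classical facts used

The completion of an excellent normal local ring is a normal domain, and an equicharacteristic complete local ring has a coefficient field [Ma, Theorems 32.2, 28.3]. We also use the following.

**Chevalley's lemma.** *Let $(C,\mathfrak m)$ be a complete Noetherian local ring contained in a Noetherian ring $D$ that is a domain or is local. Let $\mathfrak M$ be a proper ideal of $D$. A sequence in $C$ that tends to $0$ $\mathfrak M$-adically tends to $0$ $\mathfrak m$-adically.*

Indeed, the ideals $\mathfrak M^s\cap C$ have intersection zero by Krull's theorem. In a complete local ring, a descending chain of ideals with intersection zero is eventually contained in each $\mathfrak m^N$ ([Ch]; [Ma, Exercise 8.7]).

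## 2. A linear relation on the fibres of the Rees algebra

Let $R$ be as in Theorem 1 and let $f_0\in I^*$. Put $u_i=f_it$, and let
$$B=R[u_0,\dots,u_n]\subseteq R[t]$$
be the Rees algebra of $(f_0,\dots,f_n)$.

**Proposition 3.** *Let $\mathfrak p$ be a prime of $R$ with residue field $k$. There are $\alpha_1,\dots,\alpha_n\in\bar k$ such that $u_0-\sum_{i\ge1}\alpha_iu_i$ is nilpotent in $B\otimes_R\bar k$.*

*Proof.* Let $Z\subseteq\bar k^{n+1}$ be the set of vectors $(\chi(u_0),\dots,\chi(u_n))$, where $\chi:B\to\bar k$ runs over the $R$-algebra homomorphisms. By the Nullstellensatz, we need a linear form $T_0-\sum\alpha_iT_i$ vanishing on $Z$. Such a form exists unless $e=(1,0,\dots,0)$ lies in the span of $Z$. Since $B$ is graded, $Z$ is stable under scalars. So it suffices to rule out an equation
$$e=z^{(1)}+\dots+z^{(r)},\qquad z^{(j)}\in Z. \tag{2}$$
Suppose that (2) holds, and let $\chi_j$ be the homomorphism giving $z^{(j)}$.

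**Step 1: the main case.** Assume that $R$ is a complete local domain of characteristic $p$ with maximal ideal $\mathfrak p$, and that all $z^{(j)}$ lie in $k^{n+1}$. This step does not use normality. Identify $k$ with a coefficient field of $R$.

For large $q$, write $\sum_{i=0}^na_{i,q}f_i^q=0$ with $a_{i,q}\in R$ and $a_{0,q}=c\neq0$. The polynomial
$$G_q(T)=\sum_{i=0}^n a_{i,q}T_i^q \tag{3}$$
is additive, and it satisfies $G_q(u)=0$ and $G_q(e)=c$. The coordinates of $z^{(j)}-u$ lie in the ideal $\ker\chi_j$ of the Noetherian domain $B$. Hence
$$G_q(z^{(j)})=G_q(z^{(j)}-u)\in(\ker\chi_j)^q\cap R.$$
By Chevalley's lemma, $G_q(z^{(j)})\to0$ in $R$ as $q\to\infty$. Therefore
$$c=G_q(e)=\sum_jG_q(z^{(j)})\longrightarrow0.$$
So $c=0$, a contradiction.

**Step 2: characteristic $p$ in general.** We may replace the $f_i$ and the coordinates of the $z^{(j)}$ by their $p^a$-th powers. This preserves (2) and the tight closure relation, and replaces $B$ by its subring $R[u_0^{p^a},\dots,u_n^{p^a}]$. So we may assume that all the coordinates lie in a finite separable extension $k'=k[X]/(g)$, with $g$ monic and irreducible.

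Choose a coefficient field in the normal domain $C=\widehat{R_{\mathfrak p}}$, and put $R'=C[X]/(g)$. This is a complete local ring with residue field $k'$. It is a domain: by normality, a monic factorization of $g$ over $\operatorname{Frac}C$ has coefficients in $C$, and so reduces to a factorization over $k$.

Since $R'$ is flat over $R$, the nonzerodivisor $c$ stays nonzero in $R'$, and $B\otimes_RR'$ is the Rees algebra over $R'$. The $\chi_j$ extend to $R'$-algebra maps $B\otimes_RR'\to k'$. Step 1 gives a contradiction.

**Step 3: characteristic $0$.** Take a model as in the definition of $I^*$. Put $J_A=(f_0,\dots,f_n)R_A$ and $B_A=R_A[u_0,\dots,u_n]$. After inverting one nonzero element of $A$, the following hold for every maximal ideal $\mu$ of $A$.

- We have $f_0\in(f_1,\dots,f_n)^*$ in $R_A/\mu R_A$.
- The ring $R_A/\mu R_A$ is normal. Indeed, the generic fibre is geometrically normal, and this is a constructible condition on the base [EGA, 9.9.4–9.9.5].
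- The ring $B_A/\mu B_A$ is the Rees algebra over $R_A/\mu R_A$. Indeed, generic freeness [Ma, Theorem 24.1] applied to $\operatorname{gr}_{J_A}R_A$ makes all $R_A/J_A^s$ flat over $A$.

The images $\chi_j(B_A)$ together generate a finitely generated subring of $\bar k$. This subring has a homomorphism $\rho$ onto a finite field. The maps $\rho\chi_j$ agree on $R_A$, so they all factor through $B_A/\mu B_A$ for one maximal ideal $\mu$. Applying $\rho$ to (2) gives an equation of the same kind for $R_A/\mu R_A$, contradicting Step 2. ∎

## 3. Proof of Theorem 1 and of (A)–(D)

*Proof of Theorem 1.* Let $f_0\in I^*$, and write $f_i$ also for $\varphi(f_i)$. Put $J=(f_0,\dots,f_n)S$ and $L=V/\mathfrak n=\prod L_j$.

Choose a generator $d=(d_j)$ of $JV$. Define $\tau\in\prod\operatorname{Frac}V_j$ by $\tau_j=1/d_j$ if $d_j\neq0$, and $\tau_j=0$ otherwise. Every $h\in J$ satisfies $\tau h\in V$ and $h=d\tau h$. Substituting $t=\tau$ therefore gives an $R$-algebra map $B\to V\to L$. Let $w_i\in L$ be the image of $u_i$.

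Put $E=k$ if $k$ is perfect, and $E=\ell$ otherwise. In either case $k\subseteq E\subseteq\ell$, and the hypothesis makes $L\otimes_E\bar E$ reduced. Proposition 3, applied at $\varphi^{-1}(\mathfrak n)$, gives
$$w_0\otimes1=\sum_{i\ge1}w_i\otimes\alpha_i\quad\text{in }L\otimes_E\bar E.$$
Applying an $E$-linear retraction $\bar E\to E$, we get $w_0=\sum\beta_iw_i$ with $\beta_i\in E\subseteq\ell$.

Lift the $\beta_i$ to $s_i\in S$, and put $h=f_0-\sum s_if_i$. Then $\tau h\in\mathfrak n$. Since $\mathfrak n$ is an ideal of $V$ by (1),
$$h=d\cdot\tau h\in JV\mathfrak n=J\mathfrak n.$$
Thus $J=IS+\mathfrak nJ$, and Nakayama's lemma gives $J=IS$. ∎

The last display is the observation behind the valuative criteria of [Br, Corollary 3.4] and [BS, Lemma 1].

**Proof of (A).** Let $I$ be $\mathfrak m$-primary. If $\varphi^{-1}(\mathfrak n)\neq\mathfrak m$, then $IS=S$. Otherwise $k=R/\mathfrak m$ is perfect, and Theorem 1 applies.

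**Proof of (B).** Ideal membership on a seminormal curve of finite type over $K$ can be checked in the completions at closed points. These are test rings [EH, Proposition 3.1]. (At an isolated point, replace the field $\ell$ by $\ell[[t]]$.) Each resulting field $k$ is finite over $K$, hence perfect, and Theorem 1 applies.

**Proof of (C).** Every field of characteristic $0$ is perfect.

**Proof of (D).** Let $I$ be primary to the maximal ideal $\mathfrak m$ of a point $x_0$, and let $f_0\in I^*$. Proposition 3 gives $\alpha_i\in\mathbb C$ and $s\ge1$ such that $h=f_0-\sum\alpha_if_i$ satisfies
$$h^s\in\mathfrak m\,(h,f_1,\dots,f_n)^s.$$
The function $N=(\sum_{i\ge1}|f_i|^2)^{1/2}$ vanishes only at $x_0$. Near $x_0$ we have $|h|=o(|h|+N)$, and so $|h|=o(N)$. Hence the functions $g_i=\alpha_i+h\overline{f_i}/N^2$, with $g_i(x_0)=\alpha_i$, are continuous. They satisfy $f_0=\sum g_if_i$. ∎

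### Remarks on scope

**Rings of axes.** If one tests only on rings of axes, as in the introduction of [BS], then all $L_j=\ell$. Theorem 1 then applies to every ideal, with no assumption on residue fields.

**The two alternatives in Theorem 1 cannot both be dropped.** We adapt an example from [Ep, §4]. The hypersurface
$$R=\mathbb F_p[a,b,x,y,z]/(x^p-ay^p-bz^p)$$
is regular in codimension one, hence normal, and $x\in(y,z)^*$. Let $\ell=\mathbb F_p(a,b)$ and $S=\ell+t\,\ell(a^{1/p})[[t]]$. The map $(x,y,z)\mapsto(a^{1/p}t,\,t,\,0)$ sends $x$ outside $(y,z)S=tS$. So (B) does need a restriction on the test rings, such as the one made in its proof in [BS].

**Excellent rings of characteristic $0$.** In characteristic $0$, [BS] treats only affine algebras. The case of an excellent normal $K$-algebra follows formally. A map from it to a test ring factors through a normal domain $C=\widehat{R_{\mathfrak p}}$. By the definition in [HH, Chapter 3], a tight closure relation in $R$ is, in $C$, the image of one in an affine $K$-algebra $R_0$. Persistence for affine algebras [HH, Chapter 2], used only in this remark, lets us replace $R_0$ by the normalization of its image in $C$. Now apply (C).

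## 4. Continuous closure of arbitrary ideals

To prove Theorem 2 we iterate Step 1, alternately taking spans and closures.

Let $X=\operatorname{Spec}R$ and $W=\operatorname{Spec}R[T_0,\dots,T_n]$. For a closed subset $Y\subseteq W$, let $\langle Y\rangle$ be its fibrewise linear span. Precisely, it is the image of
$$\underbrace{Y\times_X\dots\times_XY}_{n+1}\times\mathbb A^{n+1}\to W,\qquad (x,z^{(0)},\dots,z^{(n)},\lambda)\mapsto\Big(x,\sum_j\lambda_jz^{(j)}\Big).$$
This set is constructible, and its formation commutes with base change. Let $Y_0$ be the graph of $f=(f_0,\dots,f_n)$, and let $Y_{m+1}$ be the Zariski closure of $\langle Y_m\rangle$.

**Lemma 4.** *Let $R$ be normal and of finite type over a finite field or over $\mathbb C$, and let $f_0\in I^*$. Then no $Y_m$ meets the constant section $T=e$.*

*Proof.* Suppose first that the ground field is finite. Take $G_q\in R[T]$ as in (3). Call a point $y\in W$, not necessarily closed, *good* if $G_q\to0$ in $\mathcal O_{W,y}$.

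A specialization $y'$ of a good point $y$ is good. Indeed, the domain $C=\widehat{\mathcal O}_{W,y'}$ has a prime $\mathfrak q$ over $y$, and $G_q\to0$ in $C_{\mathfrak q}$. Chevalley's lemma for $C\subseteq C_{\mathfrak q}$ gives $G_q\to0$ in $C$.

Next let $(x,z)\in X(\Omega)\times\Omega^{n+1}$ be a geometric point over any $y\in W$. Let $\mathcal O$ be the local ring of $X_\Omega$ at $x$, and let $\mathcal O'$ be that of $W_\Omega$ at $(x,z)$. The maps $\mathcal O_{W,y}\to\mathcal O'$ and $\mathcal O\to\mathcal O'$ are flat and local, hence injective on completions. By Chevalley's lemma, a sequence in either source tends to $0$ exactly when it does so in $\mathcal O'$. In $\mathcal O'$ we have $G_q(T)-G_q(z)=G_q(T-z)\to0$. Therefore
$$y\text{ is good}\iff G_q(z)\to0\text{ in }\mathcal O.$$

For fixed $x$, the vectors $z$ satisfying this condition form a linear subspace. It contains $f(x)$, because $G_q(f(x))=G_q(f(x)-f)\to0$. It does not contain $e$, because $G_q(e)=c\ne0$ in $\mathcal O$.

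Thus $Y_0$ consists of good points, and fibrewise spans preserve this property. Every point in the closure of a constructible set is a specialization of a point of that set. By induction, every $Y_m$ consists of good points, and so misses the section $e$.

Over $\mathbb C$, fix $m$ and choose a model as in Step 3. Construct $Y_{0,A},\dots,Y_{m,A}$ in the same way from $R_A$. Then $Y_m$ maps into $Y_{m,A}$. Over a dense open subset of $\operatorname{Spec}A$, taking the closure of a given constructible set commutes with taking fibres [EGA, 9.5.3]. After shrinking $\operatorname{Spec}A$, the fibre of $Y_{m,A}$ over each maximal ideal $\mu$ is therefore the set $Y_m$ constructed from $R_A/\mu R_A$. If $Y_{m,A}$ met the section $e$, it would do so at a closed point, which lies in such a fibre. This contradicts the finite field case. ∎

We now use the Glaeser–Michael criterion, as stated by Fefferman and Kollár [FK, §2]. Let $Q$ be a compact metric space, and let $H=(H_x)_{x\in Q}$ be a family of affine subspaces of a finite-dimensional real vector space. Its *Glaeser refinement* is
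$$H'_x=\{\lambda\in H_x:\operatorname{dist}(\lambda,H_y)\to0\text{ as }y\to x\}.$$
If all iterated refinements have nonempty fibres, then $H$ has a continuous section.

*Proof of Theorem 2.* Let $f_0\in I^*$. For $x\in X(\mathbb C)$, let $Y_m(x)\subseteq\mathbb C^{n+1}$ be the fibre of $Y_m$, and put
$$H^m_x=\Big\{\lambda\in\mathbb C^n: z_0=\sum_{i\ge1}\lambda_iz_i\text{ for all }z\in Y_m(x)\Big\}.$$
A continuous section of $H^0$ is exactly a continuous solution of $f_0=\sum g_if_i$. By a partition of unity, it suffices to find one over each compact $Q\subseteq X(\mathbb C)$.

The span of $Y_m(x)$ lies in $Y_{m+1}(x)$, so it omits $e$ by Lemma 4. Hence every $H^m_x$ is nonempty.

We claim that $H^{m+1}\subseteq(H^m)'$. Let $\lambda\in H^{m+1}_x\subseteq H^m_x$, and put $\theta(z)=z_0-\sum\lambda_iz_i$. Let $P_y$ be the orthogonal projection onto the span of $Y_m(y)$. As $y\to x$, every limit of unit vectors in these spans lies in $Y_{m+1}(x)$, where $\theta$ vanishes. By compactness of the unit sphere, $\theta P_y\to0$. So the linear form $\theta-\theta P_y$ vanishes on $Y_m(y)$ and tends to $\theta$. Dividing it by its $z_0$-coefficient gives elements of $H^m_y$ tending to $\lambda$. This proves the claim.

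Refinement preserves inclusions, so the $m$-th refinement of $H^0$ contains $H^m$ and has nonempty fibres. The criterion gives the required section. ∎
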